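\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\bWF}{\overline{\operatorname{WF}}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title[The gap between two wave-front sets]{On the gap between two wave-front sets for $p$-adic symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

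\begin{abstract}
The wave-front set of a representation of a $p$-adic group can be formed with the analytic or with the Zariski closure order, and Tsai found representations of $\Sp_4$ for which the results differ. For $\Sp_{2n}$ and odd $p$ we show that a non-regular nilpotent orbit can occur together with a given regular orbit exactly when it is not in the analytic closure of the latter. The partitions that occur for generic representations are those with at most three parts, all even. For every $p$ we construct supercuspidal representations whose Zariski wave-front set is not equidimensional. We also construct ones for which the Zariski set, and the difference between the two sets, each contain at least $n^{c\log n}$ geometric orbits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\Q_p$, let $G$ be the group of $F$-points of a connected reductive group, and let $\fg$ be its Lie algebra. Near the identity, the character of an irreducible admissible representation $\pi$ of $G$ is a combination $\sum_\cO c_\cO(\pi)\hat I_\cO$ of Fourier transforms of nilpotent orbital integrals \cite[Thm.~16.2]{HC}. The maximal orbits with $c_\cO(\pi)\neq0$ form the wave-front set. By \cite{MW87,Var14} they govern the degenerate Whittaker models of $\pi$.

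Maximality has two meanings here. Write $\cO\le\cO'$ if $\cO$ lies in the closure of $\cO'$ for the $p$-adic topology. As in \cite{Tsa25}, let $\WF^{rat}(\pi)$ be the wave-front set for this order, and $\WF^{Zar}(\pi)\subseteq\WF^{rat}(\pi)$ the one for the Zariski closure order. Let $\bWF^{rat}(\pi)$ and $\bWF^{Zar}(\pi)$ be the corresponding sets of geometric orbits. A conjecture going back to \cite{MW87} predicted that $\bWF^{rat}(\pi)$ has one element. Tsai separated it into two assertions:
\begin{enumerate}[label=(C\arabic*)]
\item $\bWF^{Zar}(\pi)$ has one element;
\item $\WF^{rat}(\pi)=\WF^{Zar}(\pi)$.
\end{enumerate}
For large $p$, (C1) holds for depth-zero supercuspidal representations \cite{AGS24}. Tsai disproved it for a ramified $U_7$ over $\Q_3$ \cite{Tsa24} and for $U_6$ \cite{Tsa23}, in each case by exhibiting two orbits of the same dimension. Counterexamples for split groups, due to Lo and Tsai, are announced in \cite{Tsa25}. The main theorem of \cite{Tsa25} disproves (C2). For $p\ge11$ and residue field of order $1$ modulo $4$, it gives generic representations of $\Sp_4(F)$ with a subregular orbit in $\WF^{rat}(\pi)$. We ask how far this failure can go.

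From now on $G=\Sp(V)$, where $V$ is a symplectic $F$-space of dimension $2n\ge4$. Geometric orbits are identified with partitions of $2n$. Each $X\in\fg$ defines a symmetric form $A_X(v,v')=\langle v,Xv'\rangle$. Let $\cO$ be a nilpotent orbit whose partition has $\ell(\cO)$ parts. We denote by $q_\cO$ the quadratic form of dimension $\ell(\cO)$ that is Witt equivalent to the non-degenerate part of $A_e$, for $e\in\cO$. The regular orbits are the orbits $\cO_d$ with $q_{\cO_d}=\langle d\rangle$, where $d$ runs over $\Gamma:=F^\times/(F^\times)^2$.

\begin{theorem}\label{thm:generic}
Let $d\in\Gamma$ and let $\cO$ be a non-regular nilpotent orbit. If $p=2$, assume $\ell(\cO)\ne3$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\WF^{rat}(\pi)$ contains $\cO_d$ and $\cO$ for some irreducible admissible $\pi$.
\item $\WF^{rat}(\pi)$ contains $\cO_d$ and $\cO$ for some irreducible supercuspidal $\pi$.
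\item $\cO$ is not in the analytic closure of $\cO_d$.
\item The partition of $\cO$ has two or three parts, all even, and $q_\cO$ does not represent $d$.
\end{enumerate}
\end{theorem}

In particular (C2) fails for every $n\ge2$ over every $F$. For odd $p$, a partition belongs to $\bWF^{rat}(\pi)$ for some generic $\pi$ if and only if it has at most three parts, all even. The largest codimension in the nilpotent cone of such an orbit is $2n$ if $3\mid n$, and $2n-2$ otherwise. The assumption for $p=2$ cannot be dropped (Remark \ref{rem:dyadic}).

The next two theorems concern the number of orbits, and hold for every $p$.

\begin{theorem}\label{thm:linear}
There are positive integers $\mu,\nu$ depending only on $|\Gamma|$, equal to $10$ and $23$ for odd $p$, with the following property. Let $k\ge1$ and $n\ge\nu k$, and put
\[
\lambda_j=[\,2n-2(\mu+1)k+2j,\ 2(\mu+1)k-6j,\ 4j\,],\qquad 0\le j\le k.
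\]
Then $G$ has irreducible supercuspidal representations $\pi_1,\pi_2$ such that
\begin{enumerate}[label=(\roman*)]
\item $\bWF^{Zar}(\pi_1)=\{\lambda_0,\dots,\lambda_k\}$;
\item $\bWF^{Zar}(\pi_2)=\{[2n-2\mu k,2\mu k]\}$, while $\bWF^{rat}(\pi_2)$ also contains $\lambda_0,\dots,\lambda_k$.
\end{enumerate}
\end{theorem}

The orbit $\lambda_j$ has dimension $\dim\lambda_0-2j$, so the Zariski wave-front set need not be equidimensional.

\begin{theorem}\label{thm:many}
There is $c>0$ depending only on $F$ such that, for all large $n$, the group $G$ has an irreducible supercuspidal representation $\pi$ for which $\bWF^{Zar}(\pi)$ and $\bWF^{rat}(\pi)\setminus\bWF^{Zar}(\pi)$ each have at least $n^{c\log n}$ elements.
\end{theorem}

We do not know the true order of growth. The number of partitions gives the upper bound $e^{O(\sqrt n)}$.

Our representations have large depth. They are attached to elliptic elements whose eigenvalues have widely separated absolute values. Such an element determines a walk in the Witt group of $F$, and Proposition \ref{prop:main} turns questions about the wave-front set into optimization problems for that walk. Elements with several depths were used to study wave-front sets in \cite{Tsa23}. Our row-by-row construction in \S\ref{sec:proof} is a Lie algebra analogue of the descent method of Jiang, Liu and Zhang, for which see \cite{JLLMZ26}.

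\section{Nilpotent orbits}

A nilpotent $e\in\fg$ is an orthogonal sum of blocks of two kinds \cite{Nev11}. The first kind, written $J(2m,a)$, is a Jordan block of size $2m$ whose form $A_e$ has Witt class $\langle a\rangle$. It is determined by $m$ and $a\in\Gamma$. The second kind is a pair of Jordan blocks of the same odd size, and has Witt class $0$. Thus $q_\cO$ is the sum of the forms $\langle a\rangle$ and of one hyperbolic plane for each odd pair.

The next lemma is the argument of Djokovi\'c \cite{Djo81}, which was applied to $\Sp_4(F)$ in \cite[\S2]{Tsa25}. The one after it extends the closure criterion found there to every $n$.

\begin{lemma}\label{lem:subform}
If $\cO\le\cO'$, then $q_{\cO'}-q_\cO$ is the Witt class of a form of dimension $\ell(\cO)-\ell(\cO')$.
\end{lemma}

\begin{proof}
For $e\in\cO$ the form $A_e$ has rank $2n-\ell(\cO)$. Let $V_0$ be a complement to its radical. If $e'\in\cO'$ is close to $e$, then $A_{e'}|V_0\cong A_e|V_0$. Take the orthogonal complement of $V_0$ in the non-degenerate part of $A_{e'}$.
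\end{proof}

\begin{lemma}\label{lem:closure}
We have $\cO\le\cO_d$ if and only if $q_\cO$ represents $d$.
\end{lemma}

\begin{proof}
If $\cO\le\cO_d$, then $q_\cO\oplus\langle-d\rangle$ is isotropic by Lemma \ref{lem:subform}, so $q_\cO$ represents $d$.

Conversely, suppose that $q_\cO$ represents $d$, and let $e\in\cO$. We claim that there is an $e$-stable isotropic subspace $I$ of dimension $n-1$ such that $e$ induces $0$ or $J(2,d)$ on $I^\perp/I$. Every block has a stable Lagrangian. Every block also has a stable isotropic subspace with two-dimensional subquotient, on which $e$ induces $J(2,a)$ for the first kind and $0$ for the second. This proves the claim if there is an odd pair. Otherwise we first pass to the subquotient $\bigoplus J(2,a_i)$. Its isomorphism class depends only on $q_\cO=\langle a_1,a_2,\dots\rangle$, so we may assume $a_1=d$. The claim follows.

Refine $I$ to a complete $e$-stable self-dual flag, so that $e$ lies in the nilradical of the corresponding Borel subalgebra. An element of this nilradical whose simple root coordinates are all non-zero is regular. It lies in $\cO_d$ if it induces $J(2,d)$ on $I^\perp/I$. Such elements accumulate at $e$.
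\end{proof}

Let $W$ be the Witt group of $F$, and let $\|x\|$ be the dimension of the anisotropic form in the class $x$. Call $x$ and $x'$ \emph{adjacent} if $\|x-x'\|=1$. This makes $W$ a graph with distance $\|x-x'\|$. Translations and multiplications by $F^\times$ are automorphisms, and together they act transitively on the directed edges. Write $N=|\Gamma|=2^s$. Then $s\ge2$, and $s=2$ for odd $p$. An \emph{affine function} $\Gamma\to\{\pm1\}$ is a character or the negative of a character.

\begin{lemma}\label{lem:graph}
The even classes in $W$ can be labelled $a^+,a^-$ for $a\in\Gamma$, and the odd classes by the affine functions, so that $1^+=0$ and so that $a^\epsilon$ is adjacent to $f$ exactly when $f(a)=\epsilon$. The class $a^\epsilon$ has signed discriminant $a$. Two distinct classes of the same parity are at distance $2$, except that the \emph{antipodal} pairs $\{a^+,a^-\}$ and $\{f,-f\}$ are at distance $4$.
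\end{lemma}

\begin{proof}
We use the classification of quadratic forms over $F$ \cite[Ch.~VI]{Lam05}. Anisotropic forms have dimension at most $4$, and there is exactly one, $\Phi$, of dimension $4$. Classes with the same parity and signed discriminant differ by $0$ or $\Phi$. If $x$ is odd, then exactly one of $x$ and $x+\Phi$ is one-dimensional.

Put $a^+=\langle1,-a\rangle$ and $a^-=a^++\Phi$. Label $\langle b\rangle$ by the Hilbert symbol $(\cdot,b)$, and $\langle b\rangle+\Phi$ by its negative. The form $\langle1,-a,-b\rangle$ is isotropic exactly when $(a,b)=1$, and the assertions follow.
\end{proof}

Below, $-f$ always denotes the negative of the function $f$, that is, its antipode. Note that two distinct vertices with a common neighbor are at distance $2$. Also, a vertex is the only common neighbor of its $N$ neighbors.

\section{Walks and proof of Theorem \ref{thm:generic}}

A \emph{walk} of length $n$ is a map $y:\{0,\dots,n\}\to W$ with $\|y(i)-y(i-1)\|=2$ for all $i$. A \emph{tower} of height $\ell$ over $y$ is a list $u=(u_0,\dots,u_\ell)$ of maps $\{0,\dots,n\}\to W$ such that
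\begin{itemize}
\item $u_0=y$, and $u_k(i)$ is adjacent to $u_{k-1}(i)$ for all $k$ and $i$;
\item $u_\ell$ is constant. Its value is called the \emph{base}.
\end{itemize}
We say that $u_k$ \emph{moves} at step $i$ if $u_k(i)\ne u_k(i-1)$. Put
\[
\tau_k(u)=\frac12\sum_{i=1}^n\|u_k(i)-u_k(i-1)\|,
\]
with $\tau_k(u)=0$ for $k>\ell$. Each move contributes $1$ or $2$. The vectors $\tau(u)=(\tau_1(u),\tau_2(u),\dots)$ are ordered componentwise. Adding constant levels to a tower does not change $\tau(u)$.

A tower is \emph{tight} if every move has length $2$, if $u_k$ moves only at steps where $u_{k-1}$ moves, and if the numbers $m_k=\tau_{k-1}(u)-\tau_k(u)$ are non-increasing. It then defines the nilpotent orbit $\cO(u)$ of
\[
\bigoplus_{m_k>0}J(2m_k,a_k),\qquad\text{where }\langle a_k\rangle=u_k(0)-u_{k-1}(0).
\]
For an orbit $\cO$ with partition $[2m_1,2m_2,\dots]$, put $\tau_k(\cO)=\sum_{j>k}m_j$. Then $\tau(\cO(u))=\tau(u)$ and $\dim\cO=2n^2-2\sum_{k\ge1}\tau_k(\cO)$. The partition of $\cO'$ dominates that of $\cO$ exactly when $\tau(\cO')\le\tau(\cO)$.

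All three theorems follow from the next proposition, which is proved in \S\ref{sec:proof}.

\begin{proposition}\label{prop:main}
For every walk $y$ of length $n$ there is an irreducible supercuspidal representation $\pi_y$ of $G$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $u$ is a tight tower over $y$, then $\cO(u)\le\cO'$ for some $\cO'\in\WF^{rat}(\pi_y)$.
\item If $\cO\in\WF^{rat}(\pi_y)$, then all parts of $\cO$ are even, and there is a tower $u$ over $y$ of height $\ell(\cO)$ with base $y(0)+q_\cO$ and $\tau(u)\le\tau(\cO)$.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:min}
Let $u$ be a tight tower over $y$. If $\tau(u)$ is minimal among the towers with the same height and base, then $\cO(u)\in\WF^{rat}(\pi_y)$. If it is minimal among all towers over $y$, then $\cO(u)\in\WF^{Zar}(\pi_y)$.
\end{corollary}

\begin{proof}
Take $\cO'$ as in (a), and a tower $u'$ for $\cO'$ as in (b). Then $\tau(u')\le\tau(\cO')\le\tau(u)$. By Lemma \ref{lem:subform}, we can add constant levels to $u'$ so that it has the height and base of $u$. Minimality gives $\tau(\cO')=\tau(u)$. Hence $\cO'=\cO(u)$, because a rational orbit is open in the $F$-points of its geometric orbit. For the second assertion, apply (b) to any member of $\WF^{rat}(\pi_y)$ whose partition dominates that of $\cO(u)$.
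\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
The implications (b)$\Rightarrow$(a)$\Rightarrow$(c) are clear. A form that is isotropic or has dimension at least $4$ represents every class, so (c)$\Leftrightarrow$(d) by Lemma \ref{lem:closure}.

Assume (d), and let $\cO$ be the orbit of $\bigoplus_{k=1}^\ell J(2m_k,a_k)$ with $m_1\ge\dots\ge m_\ell$. Put $o=\langle d\rangle$ and $w=q_\cO$, so that $\|w-o\|=\ell+1$. We attach distinct vertices $[S]$ to the non-empty subsets $S\subseteq\{0,\dots,\ell\}$, with the following properties.
\begin{enumerate}
\item Adding one element to $S$ gives an adjacent vertex, and each $[\{c\}]$ is adjacent to $o$.
\item $[\{0,\dots,k\}]=\langle a_1,\dots,a_k\rangle$ for $0\le k\le\ell$.
\item Let $u'$ be a tower of height $\ell$ and base $w$ over a walk on the vertices $[\{c\}]$. An interval of time during which the walk takes $h+1$ values contributes at least $h-k$ to $\tau_k(u')$.
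\end{enumerate}

\emph{The case $\ell=2$.} The classes $o$ and $f=\langle a_1\rangle$ are characters. Since $w$ is adjacent to $f$ but not to $o$, we have $w=\alpha^{f(\alpha)}$ with $f(\alpha)\ne o(\alpha)$. Choose $\beta\ne1$ with $f(\beta)=o(\beta)$. Let $[\{0\}],[\{1\}],[\{2\}]$ be the neighbors of $o$ with discriminants $1,\beta,\alpha\beta$. An affine function can be prescribed at any three of the points $1,\alpha,\beta,\alpha\beta$, and the product of its four values is $1$. So any two of our three vertices are adjacent to a common neighbor of $w$, but not all three. The last fact gives (3). Use these neighbors of $w$ for the two-element sets, with $[\{0,1\}]=f$.

\emph{The case $\ell=3$.} Here $p$ is odd, so $N=4$. Send $o$ to $\emptyset$, its antipode $w$ to $\Gamma$, and any other affine function to the set where it agrees with $o$. Send $a^{o(a)}$ to $\{a\}$ and $a^{-o(a)}$ to $\Gamma\setminus\{a\}$. This identifies the graph $W$ with the cube of subsets of $\Gamma$. The classes in (2) form a geodesic from a neighbor of $o$ to $w$, so (1) and (2) hold for a suitable numbering of $\Gamma$. In (3), $u'_k(i)$ is a set with $k+1$ elements that contains $u_0'(i)$. It must therefore acquire at least $h-k$ new elements, and each contributes $1$ to $\tau_k(u')$.

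We now define a walk and a tower. Keep an ordering $(c_0,\dots,c_\ell)$ of $\{0,\dots,\ell\}$, initially the increasing one, and let $u_k=[\{c_0,\dots,c_k\}]$ at each time. For each column of the Young diagram of $(m_1,\dots,m_\ell)$, of height $h$ say, perform $h$ steps. The $j$-th of them exchanges the entries in positions $0$ and $j$. At this step $u_k$ moves exactly when $k<j$. So $u$ is a tight tower over the walk $y=u_0$, and $\cO(u)=\cO$.

From the beginning to the end of a column of height $h$, the walk takes $h+1$ values. By (3), every tower $u'$ of height $\ell$ and base $w$ satisfies
\[
\tau_k(u')\ge\sum_{\text{columns}}\max(h-k,0)=\tau_k(u).
\]
Hence $\cO\in\WF^{rat}(\pi_y)$ by Corollary \ref{cor:min}. Finally, $(y,o)$ is a tight tower of height $1$ with orbit $\cO_d$ and $\tau=0$. So $\cO_d\in\WF^{rat}(\pi_y)$ as well.
\end{proof}

\begin{remark}\label{rem:dyadic}
Let $p=2$ and $[F:\Q_2]>2n-2$, so that $|\Gamma|>2^{2n}$. Conjugation by similitudes gives an action of $\Gamma$ on the irreducible representations of $G$. It preserves $L$-packets \cite{Xu16}, and these have at most $2^{2n}$ elements \cite{Art13}. So each $\pi$ is fixed by some $c\ne1$, and $\cO_d\in\WF^{rat}(\pi)$ implies $\cO_{cd}\in\WF^{rat}(\pi)$. A ternary form represents $d$ or $cd$. By Lemma \ref{lem:closure}, no orbit with three parts satisfies (a), although some satisfy (c). For the remaining dyadic fields we leave open which orbits with three parts occur.
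\end{remark}

\section{Proofs of Theorems \ref{thm:linear} and \ref{thm:many}}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Choose a basis $b_1,\dots,b_s$ of $\Gamma$, and put $b=b_1$ and $b_0=b_1b_2$. Let $x_1,\dots,x_{N-1}$ list the vertices $a^+$ with $a\ne b$, starting with $x_1=1^+$. Put $x_N=x_{N+2}=b_2^-$, and $x_{N+2+i}=x_i$ for $1\le i\le N$. Let $\mu=2N+2$, and let $\epsilon_i$ be the sign $(-1)^i$. A \emph{block} is the concatenation of the sequences $S_1,\dots,S_\mu$ given by
\[
S_{N+1}=(b_1^-,\dots,b_s^-,\,b_0^-,\,b_1^-,\,b_0^-),\qquad S_i=(b^{\epsilon_i},x_i)\quad(i\ne N+1).
\]
It has $\nu=4N+s+5$ entries. Let $y$ consist of $k$ blocks, followed by $b^-,x_1,b^-,x_1,\dots$ up to time $n$. Consecutive entries have different discriminants, so $y$ is a walk. We regard the final portion as a prolonged copy of $S_1$.

\emph{Lower bounds.} Let $u$ be a tower over $y$, of height at least $3$ without loss of generality. Antipodal vertices have no common neighbor. So $u_1$ moves between the last occurrence of $b^{\epsilon_i}$ in $S_i$ and the first entry of the following sequence. This accounts for $\mu$ moves in each block.

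Call a block \emph{cheap} if $u_1$ is constant on the first $s+1$ entries of $S_{N+1}$. A block that is not cheap contains a further move of $u_1$. In a cheap block, the value of $u_1$ on those entries is an affine function equal to $-1$ at $b_0,\dots,b_s$. It is therefore the constant function $-\mathbf 1$, and $u_2$ takes a value $a^-$ there. The walk visits $a^+$ both earlier and later in the block, and $u_2$ always stays within distance $2$ of $y$. So $u_2$ moves at least twice in the block. If $j$ blocks are cheap, we obtain
\begin{equation}\label{eq:lower}
\tau_1(u)\ge(\mu+1)k-j,\qquad\tau_2(u)\ge2j.
\end{equation}

\emph{Towers that attain them.} For $i\ne N+1$, choose a character $\chi_i$ adjacent to both entries of $S_i$. On $S_i$ let $u_1=\chi_i$ and $u_2=1^+$. On $S_{N+1}$ there are two options.
\begin{itemize}
\item Keep $u_2=1^+$. On the first $s$ entries let $u_1$ be the character equal to $-1$ at $b_1,\dots,b_s$. On the last three let it be a character equal to $-1$ at $b_1$ and to $1$ at $b_2$.
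\item Let $u_1=-\mathbf 1$ and $u_2=b^-$.
\end{itemize}
Let $u_3=\chi_1$ throughout. It is adjacent to both $1^+$ and $b^-$. The characters $\chi_N$ and $\chi_{N+2}$ are non-trivial, so they are at distance $2$ from $-\mathbf 1$. Thus all moves have length $2$. If we take the second option in $j$ blocks, then equality holds in \eqref{eq:lower}. Since $\nu\ge2\mu+2$, the tower is tight, and its partition is $\lambda_j$.

The vectors $((\mu+1)k-j,2j,0,\dots)$ are pairwise incomparable. So Proposition \ref{prop:main}(b) and Corollary \ref{cor:min} give (i), with $\pi_1=\pi_y$.

For (ii), replace every entry $1^+$ of $y$ by $b_2^-$, and call the new walk $y'$. The towers above can be built over $y'$ in the same way. For a tower of height $3$ and base $\chi_1$, the level $u_2$ never equals $1^-$. The proof of \eqref{eq:lower} therefore still applies to such towers, and $\lambda_j\in\bWF^{rat}(\pi_{y'})$ for all $j$.

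Every tower over $y'$ has $\tau_1\ge\mu k$. No entry of $y'$ has discriminant $1$, so the entries of each $S_i$ are adjacent to a common negative of a character; for $S_{N+1}$ take $-\mathbf1$. These choices give a tight tower of height $2$ with base $1^-$ and $\tau_1=\mu k$. Hence $\bWF^{Zar}(\pi_{y'})=\{[2n-2\mu k,2\mu k]\}$.
\end{proof}

To iterate this construction, put $\Psi(u)=\sum_{k\ge1}2^{-k}\tau_k(u)$. Call a tight tower \emph{optimal} if it minimizes $\Psi$ among all towers over the same walk. Call it \emph{relatively optimal} if it minimizes $\Psi$ among those with the same height and base. By Corollary \ref{cor:min}, these give members of $\WF^{Zar}$ and of $\WF^{rat}$ respectively.

\begin{lemma}\label{lem:lift}
Let $v$ be a walk of length $n'$, and let $x$ be a neighbor of $v(n')$. There is a walk $y$ of length less than $6N(n'+1)$, ending at $x$, with the following property. Each tight tower $u$ over $v$ gives a tight tower $\hat u$ over $y$, such that $\hat u_{k+1}$ ends at $u_k(n')$ and
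\[
\tau(\hat u)=(n',\tau_1(u),\tau_2(u),\dots).
\]
If $u$ is optimal or relatively optimal, then so is $\hat u$.
\end{lemma}

\begin{proof}
Let $R_i$ be an enumeration of the neighbors of $v(i)$, repeated six times. Working backwards from $i=n'$, we can choose the enumerations so that the concatenation $y$ of $R_0,\dots,R_{n'}$ is a walk ending at $x$. Put $\hat u_{k+1}=u_k(i)$ on $R_i$. Only the last assertion needs proof.

Let $u'$ be a tower over $y$ that competes with $\hat u$. Call $i$ good if $u'_1$ equals $v(i)$ at some time $t_i$ in $R_i$. Let $D$ be the number of indices that are not good. For such an index, $u_1'$ moves within each of the six enumerations. It also moves between $t_{i-1}$ and $t_i$ whenever $i-1$ and $i$ are both good. Hence
\[
\tau_1(u')\ge6D+(n'-2D).
\]
Define a tower $u''$ over $v$, with the same base as $u'$, by $u''_k(i)=u'_{k+1}(t_i)$ for good $i$. For the other $i$ use any path of the required length from $v(i)$ to the base. In the relative case $u$ provides one. In the other case we may assume that $u'$ has height at least $5$, and one exists because $W$ has diameter $4$.

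At most $2D$ steps involve an index that is not good, so $\tau_k(u'')\le\tau_{k+1}(u')+4D$. Therefore
\[
2\Psi(u')\ge(n'+4D)+(\Psi(u'')-4D)\ge n'+\Psi(u)=2\Psi(\hat u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
We construct walks together with sets of pairs $(u,u')$ of towers over them, subject to three conditions.
\begin{enumerate}
\item $u$ is relatively optimal, $u'$ is optimal, and $\tau(u')<\tau(u)$.
\item Different pairs have different $\tau(u)$ and different $\tau(u')$.
\item There is an edge $(x,x')$ such that levels $0,1,2$ of all the towers end at $x,x',x$.
\end{enumerate}
Over a walk $y$, each pair gives a member of $\bWF^{Zar}(\pi_y)$ and a member of $\bWF^{rat}(\pi_y)\setminus\bWF^{Zar}(\pi_y)$.

The proof of Theorem \ref{thm:generic} for the partition $[2,2]$ supplies one pair satisfying (1). Two applications of Lemma \ref{lem:lift}, with a suitable endpoint in the second, achieve (3).

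Suppose that we have such data on a walk of length $n'$, and let $k\ge1$. After an automorphism of the graph we may assume $(x,x')=(\chi_1,1^+)$. Apply Lemma \ref{lem:lift} with endpoint $b^-$. Levels $0,1,2,3$ now end at $b^-,\chi_1,1^+,\chi_1$. These are the initial values of the towers in the proof of Theorem \ref{thm:linear}(i). Append the walk of length $\nu k+1$ from that proof. Each tower extends in $k+1$ ways, indexed by $j$, with the levels from $3$ on kept constant. The extensions are tight, and their levels $0,1,2$ end at $1^+,\chi_1,1^+$.

By \eqref{eq:lower}, the appended part contributes at least $(\mu+1)k/2$ to $\Psi$ for any tower, with equality for ours. So both kinds of optimality are preserved. We pair the extensions that have the same $j$. Since the new $\tau_1$ determines $j$, conditions (1)--(3) hold, and the number of pairs has been multiplied by $k+1$.

The new length is at most $C(n'+k)$ for an integer $C\ge2$ depending only on $N$. Take $k=C^t$ at the $t$-th repetition. After $t$ repetitions the length is $O(tC^t)$, and there are at least $C^{t(t+1)/2}$ pairs. We can reach any greater length by prolonging the last appended walk. The theorem follows.
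\end{proof}

\section{Pencils and proof of Proposition \ref{prop:main}}\label{sec:proof}

Fix a non-trivial character $\psi$ of $F$. An $\mathfrak{sl}_2$-triple containing a nilpotent element $e$ gives gradings $V=\bigoplus V_i$ and $\fg=\bigoplus\fg_i$ with $e\in\fg_{-2}$. Put $U_e=\exp\fg_{\ge2}$ and $\theta_e(\exp Y)=\psi(\Tr(eY))$. We use two known results.
\begin{itemize}
\item $\WF^{rat}(\pi)$ is the set of maximal orbits among those with $\Hom_{U_e}(\pi,\theta_e)\ne0$. This is \cite[I.11, I.16, I.17]{MW87}, together with \cite{Var14} for $p=2$.
\item If $\pi$ is supercuspidal, these maximal orbits meet no proper Levi subalgebra defined over $F$ \cite{GGS21}. In our case their parts are therefore even.
\end{itemize}
A different normalization of the Fourier transform would multiply all orbits by one scalar, which does not affect the theorems.

When all parts of $e$ are even, the annihilator of $\fg_{\ge2}$ under the trace form is $\fg_{\ge0}$, and we put $\cS_e=e+\fg_{\ge0}$. Thus $X\in\cS_e$ means that $A_X-A_e$ vanishes on $V_i\times V_j$ whenever $i+j>0$. For $c\in F^\times$, the set $c^2\cS_e$ is conjugate to $\cS_e$.

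Let $y$ be a walk of length $n$. Call $X\in\fg$ \emph{lacunary of type $y$} if $X=\bigoplus_{i=1}^nX_i$ on an orthogonal sum of symplectic planes, where $A_{X_i}$ has Witt class $y(i)-y(i-1)$ and
\[
|\det X_{i+1}|<|2|^{16n^2}\,|\det X_i|.
\]
Such an $X$ is regular semisimple with compact centralizer. These elements form an open set, because any element near $X$ is conjugate to $\bigoplus c_iX_i$ with all $c_i$ near $1$.

\begin{lemma}\label{lem:nec}
Suppose that the orbit $\cO$ of $e$ has even parts and that $\cS_e$ contains a lacunary element of type $y$. Then there is a tower $u$ over $y$ of height $\ell(\cO)$ with base $y(0)+q_\cO$ and $\tau(u)\le\tau(\cO)$.
\end{lemma}

\begin{lemma}\label{lem:suff}
There is a lacunary element $\gamma$ of type $y$ that is conjugate into $\cS_e$ whenever $e\in\cO(u)$ for a tight tower $u$ over $y$.
\end{lemma}

\begin{lemma}\label{lem:sc}
Let $\gamma\in\fg$ be regular semisimple with compact centralizer, and let $\Omega$ be a neighborhood of $\gamma$. There is an irreducible supercuspidal $\pi$ such that the following hold for every $e$ with even parts.
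\begin{enumerate}[label=(\alph*)]
\item If $\gamma$ is conjugate into $\cS_e$, then $\Hom_{U_e}(\pi,\theta_e)\ne0$.
\item If $\Hom_{U_e}(\pi,\theta_e)\ne0$, then some element of $\Omega$ is conjugate into $\cS_e$.
\end{enumerate}
\end{lemma}

Proposition \ref{prop:main} follows from these lemmas and the two quoted results. Take $\gamma$ from Lemma \ref{lem:suff}, and let $\Omega$ be the set of lacunary elements of type $y$. To prove the lemmas we need an invariant of pencils, modelled on the Levine--Tristram signature of a knot.

A \emph{pencil} on an $F$-space $Z$ is a form $h=A-tB$ with $A$ symmetric, $B$ alternating, and $\det h\ne0$ in $F[t]$. Normalize $|p|=p^{-1}$. A real number $r>0$ is \emph{good} for $h$ if $r\notin p^\Q$ and no root $\alpha$ of $\det h$ satisfies $|4|\le|\alpha|/r\le|4|^{-1}$.

The generalized eigenspaces of the pencil give a decomposition $Z=Z_{<r}\oplus Z_{>r}$ over $F$. The first summand belongs to the roots with $|\alpha|<r$, and the second to the other roots and the eigenvalue $\infty$. The decomposition is orthogonal for both $A$ and $B$, since the eigenspace of $\alpha$ pairs only with that of $-\alpha$. The form $B$ is non-degenerate on $Z_{<r}$, and $A$ is non-degenerate on $Z_{>r}$. Let $\sigma_r(Z)\in W$ be the class of $A|Z_{>r}$. By the definition, for good $r'<r$,
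\begin{equation}\label{eq:jump}
\|\sigma_{r'}(Z)-\sigma_r(Z)\|\le\#\{\text{roots $\alpha$ with }r'<|\alpha|<r\},
\end{equation}
where roots are counted with multiplicity.

\begin{lemma}\label{lem:interlace}
Suppose that $h$ restricts to a pencil on a hyperplane $Z'\subset Z$, and that $r$ is good for both pencils. Then $\sigma_r(Z)$ and $\sigma_r(Z')$ are adjacent.
\end{lemma}

\begin{proof}
Let $F_r$ be the ring of series $\sum_{j\in\Z}c_jt^j$ over $F$ with $|c_j|r^j\to0$. Since $r\notin p^\Q$, every non-zero series has a unique largest term, and $F_r$ is a field. The form $h$ is hermitian for the involution $t\mapsto-t$.

On $Z_{>r}$ we have $h=A(1-tA^{-1}B)$. As $r$ is good and $\binom{1/2}{j}\in4^{-j}\Z$, the binomial series gives a self-adjoint square root of $1-tA^{-1}B$. So $h\cong A$ there. In the same way $h\cong-tB$ on $Z_{<r}$, and this form is hyperbolic. Thus the Witt class of $h$ over $F_r$ is the image of $\sigma_r(Z)$. Consequently the image of $\sigma_r(Z)-\sigma_r(Z')$ is the class of a one-dimensional hermitian form.

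It remains to show, as in Springer's theorem, that an anisotropic symmetric form $Q$ over $F$ stays anisotropic as a hermitian form over $F_r$. We have $|2Q(v,v')|^2\le|Q(v,v)Q(v',v')|$. Indeed, otherwise the Newton polygon would give a root $c\in F$ of $Q(v+cv',v+cv')$. The hermitian length of a non-zero vector $\sum v_jt^j$ is
\[
\sum_j(-1)^jQ(v_j,v_j)t^{2j}+\sum_{i<j}\big((-1)^i+(-1)^j\big)Q(v_i,v_j)t^{i+j}.
\]
The first sum has a unique largest term, and by the inequality it is larger than every term of the second sum. So the length is non-zero.
\end{proof}

For $X\in\fg$ consider the pencil $h_X=A_X-t\langle\cdot,\cdot\rangle$ on $V$. In a symplectic basis its determinant is $\det(t-X)$. Let $e=\bigoplus_{k=1}^\ell J(2m_k,a_k)$ with $m_1\ge\dots\ge m_\ell$, and choose a basis of weight vectors in each block. Let $Z_k$ be the span of all basis vectors except the lowest weight vectors of the first $k$ blocks. Thus $V=Z_0\supset\dots\supset Z_\ell$ is a chain of hyperplanes.

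\begin{lemma}\label{lem:degree}
For $X\in\cS_e$, the polynomial $\det(h_X|Z_k)$ has degree $2\sum_{j>k}m_j$, and its leading coefficient is independent of $X$. Moreover $\sigma_r(Z_\ell)=\langle a_1,\dots,a_\ell\rangle$.
\end{lemma}

\begin{proof}
An entry of $h_X$ indexed by vectors of weights $i$ and $j$ has degree at most $1-(i+j)/2$ in $t$. Its term of that degree is the corresponding entry of $h_e$. So the determinant has degree at most $\sum(1-i)$, the sum being over the basis of $Z_k$, and its term of that degree is $\det(h_e|Z_k)$.

This last determinant is a product over the blocks. A complete block contributes a non-zero multiple of $t^{2m_j}$. For a block without its lowest weight vector we have $\sum(1-i)=0$. Such a block contributes the determinant of $A_e$ modulo its radical, which is a non-zero constant. This proves the first assertion.

In particular $\sigma_r(Z_\ell)$ is the class of the non-degenerate form $A_X|Z_\ell$. For this form $V_{\ge3}$ is totally isotropic and orthogonal to $V_{\ge1}$. By a dimension count, $V_{\ge1}$ is its full orthogonal. So the class is that of $A_X|V_1=A_e|V_1\cong\langle a_1,\dots,a_\ell\rangle$.
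\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nec}]
Let $X\in\cS_e$ be lacunary of type $y$. The pencils $h_X|Z_k$ have at most $2n^2$ roots in total. The gap condition lets us choose $r_0>\dots>r_n$, good for all of them, such that the eigenvalues of $X_i$ have absolute value between $r_i$ and $r_{i-1}$. Then $\sigma_{r_i}(Z_0)=y(i)-y(0)$. Put
\[
u_k(i)=y(0)+\sigma_{r_i}(Z_k).
\]
By Lemmas \ref{lem:interlace} and \ref{lem:degree}, this is a tower with the required height and base. By \eqref{eq:jump} and Lemma \ref{lem:degree}, we have $\tau_k(u)\le\sum_{j>k}m_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:suff}]
For the sake of an induction, we allow the level $u_0$ of a tight tower to stand still at some steps. Let $I$ be the set of steps where it moves. For $i\in I$ choose $X_i\in\mathfrak{sl}_2(F)$ with $A_{X_i}$ in the class $u_0(i)-u_0(i-1)$. We claim that
\[
X(M)=\bigoplus_{i\in I}p^{2iM}X_i
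\]
is conjugate into $\cS_e$, where $e\in\cO(u)$, for all large $M$. This proves the lemma, because only finitely many tight towers over $y$ have all $m_k>0$, and the others arise from these by adding constant levels.

We argue by induction on the height, assuming all $m_k>0$. Height $0$ is trivial. Let $I'\subset I$ be the set of steps where $u_1$ moves. For $i\in I'$ let $\beta_i$ be the binary form in the class $u_1(i)-u_1(i-1)$. We shall choose $X_i'\in\mathfrak{sl}_2(F)$ with $A_{X'_i}\cong\beta_i$. Its determinant $\delta_i'$ can be any element of the square class $\det\beta_i$. Put $\delta_i=\det X_i$ and $\eta_i=p^{4iM}$. With $z=-t^2$, the characteristic polynomials of $X(M)$ and of $X'(M)=\bigoplus_{i\in I'}p^{2iM}X'_i$ are
\[
P=\prod_{i\in I}(\eta_i\delta_i-z),\qquad P'=\prod_{i\in I'}(\eta_i\delta'_i-z).
\]
Expand in partial fractions:
\[
\frac P{P'}=R(z)+\sum_{i\in I'}\frac{c_i}{\eta_i\delta_i'-z},\qquad
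c_i=\frac{\prod_{j\in I}(\eta_j\delta_j-\eta_i\delta'_i)}{\prod_{j\in I'\setminus\{i\}}(\eta_j\delta'_j-\eta_i\delta'_i)}.
\]
Here $R(-t^2)$ is monic of degree $2m_1$ in $t$. For large $M$, each factor with $j\ne i$ has the square class of its larger term. So $c_i\equiv\kappa_i(\delta_i-\delta_i')$ modulo squares, where $\kappa_i\in\Gamma$ depends only on the tower.

Let $e^\circ=J(2m_1,a_1)$ act on $V^\circ$, with a symplectic basis of weight vectors. Let $v_0$ be the lowest weight vector and $Z^\circ$ the span of the others. By Lemma \ref{lem:degree}, $\Delta=\det(h_{X^\circ}|Z^\circ)$ is the same non-zero constant for all $X^\circ\in\cS_{e^\circ}$.

\emph{Choice of $\delta_i'$.} We require that $\beta_i$ represent the non-zero element $-\kappa_i(\delta_i-\delta_i')/\Delta$. For this it suffices that the ternary form $\langle\det\beta_i\rangle\oplus(-\Delta\kappa_i)\beta_i$ represent $\delta_i$ at a point with non-zero coordinates. This form has square determinant, so it represents every class except possibly $-1$. The class of $\delta_i$ is not $-1$, because $A_{X_i}$ is anisotropic. The rational points of the resulting smooth affine quadric are Zariski dense, so the coordinates can be taken non-zero. This fixes $\delta_i'$ independently of $M$.

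\emph{Adding the first row.} By induction we may assume that $X'=X'(M)$, acting on a space $V'$, lies in $\cS_{e'}$ for $e'=\bigoplus_{k\ge2}J(2m_k,a_k)$. By Kostant's section theorem \cite{Kos63}, there is $X^\circ\in\cS_{e^\circ}$ with characteristic polynomial $R(-t^2)$. Given a linear form $\phi$ on $V'$, define $\tilde X$ on $V^\circ\oplus V'$ as follows. The form $A_{\tilde X}$ restricts to $A_{X^\circ}$ and to $A_{X'}$, and
\[
A_{\tilde X}(Z^\circ,V')=0,\qquad A_{\tilde X}(v_0,v')=\phi(v')\quad(v'\in V').
\]
The vector $v_0$ has weight $1-2m_1$, and the weights of $V'$ are at most $2m_1-1$. Hence $\tilde X\in\cS_e$ for $e=e^\circ\oplus e'$. Taking a Schur complement gives
\[
\frac{\det h_{\tilde X}}{P'}=R(z)-\Delta\,\phi\,h_{X'}^{-1}\phi^{\mathsf T}
=R(z)-\Delta\sum_{i\in I'}\frac{\xi_i}{\eta_i\delta_i'-z}.
\]
As $\phi$ varies, the $\xi_i$ take arbitrary values of the forms $\beta_i$. Indeed, the adjugate of a binary symmetric form is isometric to that form, and the alternating part contributes nothing. By the choice of $\delta'_i$ we can take $\xi_i=-c_i/\Delta$. Then $\tilde X$ has characteristic polynomial $P$, so $\tilde X=\bigoplus_{i\in I}\tilde X_i$ with $\det\tilde X_i=\eta_i\delta_i$.

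\emph{Identification of $\tilde X$.} Take $r_i\notin p^\Q$ close to $|p|^{(2i+1)M}$. For large $M$ it is good for $h_{\tilde X}$ and for its restriction to the hyperplane $Z^\circ\oplus V'$. This restriction is an orthogonal sum, so
\[
\sigma_{r_i}(Z^\circ\oplus V')=\langle a_1\rangle+u_1(i)-u_1(0)=u_1(i)-u_0(0).
\]
By Lemma \ref{lem:interlace}, both $\sigma_{r_i}(V^\circ\oplus V')$ and $u_0(i)-u_0(0)$ are adjacent to this class. They are even and have the same signed discriminant, so they are equal or antipodal. As they have a common neighbor, they are equal.

It follows that $\tilde X_i$ and $p^{2iM}X_i$ have isometric forms and equal determinants. An isometry between the forms has determinant $\pm1$. After composing with a reflection if necessary, it is symplectic. Hence $\tilde X$ is conjugate to $X(M)$.
\end{proof}

The last proof is in the spirit of Howe's Kirillov theory \cite{How77}. For large $p$, related results are in \cite{KM03}. We give a direct argument that works for every $p$.

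\begin{proof}[Proof of Lemma \ref{lem:sc}]
Let $T$ be the centralizer of $\gamma$, with Lie algebra $\ft$, and let $\ft'$ be the orthogonal complement of $\ft$ for the trace form. The alternating form $\omega(X,Y)=\Tr(\gamma[X,Y])$ has radical $\ft$. Choose a lattice $\Lambda_0\subset\ft$, and a lattice $\Lambda_1\subset\ft'$ that is self-dual for $\psi\circ\frac12\omega$. For a large integer $M$ put
\[
\gamma_M=p^{-6M}\gamma,\qquad L=p^{2M}\Lambda_0\oplus p^{3M}\Lambda_1,\qquad L'=p^{2M}\Lambda_0\oplus\tfrac12p^{3M}\Lambda_1.
\]
Constants in the notation $O(\cdot)$ are independent of $M$. For $X,Y\in L'$ we have $[X,Y]=O(p^{5M})$ and
\[
\log(\exp X\exp Y)=X+Y+\tfrac12[X,Y]+O(p^{7M}).
\]
So $K=\exp L$ and $K'=\exp L'$ are groups, and $\chi(\exp X)=\psi(\Tr(\gamma_MX))$ is a character of $K$ normalized by $K'$. On the abelian group $K'/K\cong L'/L$, the commutator pairing of $\chi$ is $\psi(p^{-6M}\omega(X,Y))$. This pairing is non-degenerate. Hence exactly one irreducible representation $\rho$ of $K'$ contains $\chi$. By Frobenius reciprocity, $\rho$ contains every character that extends $\chi$ to a subgroup of $K'$.

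\emph{Every $g$ that intertwines $\chi$ lies in $K'TK'$.} Let $L^\perp$ be the annihilator of $L$ under $\psi(\Tr(XY))$. The intertwining condition says that $\gamma_M+L^\perp$ meets its image under $\Ad(g)$. An element of $p^{6M}(\gamma_M+L^\perp)$ has the form $\gamma+Y_0+Y_1$, with $Y_0=O(p^{4M})$ in $\ft$ and $Y_1\in\ft'\cap p^{3M}\Lambda_1^\perp$. By the inverse function theorem, it equals $\Ad(\exp X)(\gamma+H)$, where $H\in\ft$ is small, $X\in\ft'$, and $[X,\gamma]=Y_1+O(p^{6M})$. The self-duality of $\Lambda_1$ gives $X\in\frac12p^{3M}\Lambda_1\subset L'$. Finally, an element of $G$ that conjugates one element of $\ft$ near $\gamma$ to another lies in $T$. The assertion follows.

\emph{Every unipotent $g\in K'TK'$ lies in $K'$.} Write $g=k_1t_0k_2$ with $k_i\in K'$ and $t_0\in T$. We have $k_i=t_i+O(p^{3M})$ for some $t_i\in\exp(p^{2M}\Lambda_0)$. So $t_1t_0t_2-1\in F[\gamma]$ is within $O(p^{3M})$ of the nilpotent matrix $g-1$. The algebra $F[\gamma]$ and the set of nilpotent matrices are closed cones that meet only at $0$. Hence $t_1t_0t_2-1=O(p^{3M})$. This gives $t_0\in\exp(p^{2M}\Lambda_0)$, and so $g\in K'$.

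Let $\pi$ be any irreducible smooth representation of $G$ that contains $\chi$. Its matrix coefficients between $\chi$-isotypic vectors are supported on the compact set $K'TK'$. So $\pi$ is supercuspidal, and it has an invariant inner product.

For (a), we may conjugate $e$ and its grading so that $\gamma_M\in\cS_e$. Then $\theta_e$ and $\chi$ agree on $U_e\cap K$, and together they define a character of $(U_e\cap K')K$. This character occurs in $\rho$, so some $v\ne0$ in $\pi$ transforms by it. The functional
\[
v'\longmapsto\int_{U_e}\theta_e(g)^{-1}\,(\pi(g)v',v)\,dg
\]
lies in $\Hom_{U_e}(\pi,\theta_e)$. For $v'=v$ the integrand is supported on $U_e\cap K'$, where it equals $(v,v)$. So the functional is non-zero.

For (b), let $v\ne0$ transform by $\chi$. A non-zero element of $\Hom_{U_e}(\pi,\theta_e)$ is non-zero on some $\pi(g)v$. Then $\theta_e$ agrees with the conjugate of $\chi$ on $U_e\cap gKg^{-1}$. This means that
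\[
\Ad(g)\gamma_M-e\in(\fg_{\ge2}\cap\Ad(g)L)^\perp=\fg_{\ge0}+\Ad(g)L^\perp.
\]
So an element of $\gamma_M+L^\perp$ is conjugate into $\cS_e$. For large $M$ we have $p^{6M}(\gamma_M+L^\perp)\subset\Omega$, and (b) follows.
\end{proof}

\begin{thebibliography}{JLLMZ26}

\bibitem[AGS24]{AGS24} A. Aizenbud, D. Gourevitch and E. Sayag, \emph{Irreducibility of wave-front sets for depth zero cuspidal representations}, J. Lie Theory \textbf{34} (2024), 503--510.

\bibitem[Art13]{Art13} J. Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, Amer. Math. Soc., 2013.

\bibitem[Djo81]{Djo81} D. \v Z. Djokovi\'c, \emph{Closures of conjugacy classes in classical real linear Lie groups}, Lecture Notes in Math. \textbf{848}, Springer, 1981, 63--83.

\bibitem[GGS21]{GGS21} R. Gomez, D. Gourevitch and S. Sahi, \emph{Whittaker supports for representations of reductive groups}, Ann. Inst. Fourier \textbf{71} (2021), 239--286.

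\bibitem[HC99]{HC} Harish-Chandra, \emph{Admissible invariant distributions on reductive $p$-adic groups}, University Lecture Series \textbf{16}, Amer. Math. Soc., 1999.

\bibitem[How77]{How77} R. Howe, \emph{Kirillov theory for compact $p$-adic groups}, Pacific J. Math. \textbf{73} (1977), 365--381.

\bibitem[JLLMZ26]{JLLMZ26} D. Jiang, D. Liu, Z. Luo, J.-J. Ma and L. Zhang, \emph{Arithmetic wavefront set and microlocal structure of Harish-Chandra character}, arXiv:2606.05735.

\bibitem[KM03]{KM03} J.-L. Kim and F. Murnaghan, \emph{Character expansions and unrefined minimal $K$-types}, Amer. J. Math. \textbf{125} (2003), 1199--1234.

\bibitem[Kos63]{Kos63} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem[Lam05]{Lam05} T. Y. Lam, \emph{Introduction to quadratic forms over fields}, Grad. Stud. Math. \textbf{67}, Amer. Math. Soc., 2005.

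\bibitem[MW87]{MW87} C. M\oe glin and J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. \textbf{196} (1987), 427--452.

\bibitem[Nev11]{Nev11} M. Nevins, \emph{On nilpotent orbits of $SL_n$ and $Sp_{2n}$ over a local non-Archimedean field}, Algebr. Represent. Theory \textbf{14} (2011), 161--190.

\bibitem[Tsa23]{Tsa23} C.-C. Tsai, \emph{Wave-front sets for $p$-adic Lie algebras}, arXiv:2311.08078.

\bibitem[Tsa24]{Tsa24} C.-C. Tsai, \emph{Geometric wave-front set may not be a singleton}, J. Amer. Math. Soc. \textbf{37} (2024), 281--304.

\bibitem[Tsa25]{Tsa25} C.-C. Tsai, \emph{On two definitions of wave-front sets for $p$-adic groups}, Algebra Number Theory \textbf{19} (2025), no.~12; arXiv:2306.09536.

\bibitem[Var14]{Var14} S. Varma, \emph{On a result of Moeglin and Waldspurger in residual characteristic $2$}, Math. Z. \textbf{277} (2014), 1027--1048.

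\bibitem[Xu16]{Xu16} B. Xu, \emph{On a lifting problem of $L$-packets}, Compos. Math. \textbf{152} (2016), 1800--1850.

\end{thebibliography}

\end{document}
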